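\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ide}{id}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Conventions}

\begin{document}

\title[Zero-cycles on LLS\MakeLowercase{v}S eightfolds]{An elementary approach to $0$-cycles on Lehn--Lehn--Sorger--van Straten eightfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lehn--Lehn--Sorger--van Straten eightfold of a cyclic cubic fourfold carries an automorphism of order $3$. Camere, Cattaneo and Laterveer used finite-dimensional motives to compute its action on three of the five pieces of the Chow group of $0$-cycles. We give a short proof of their theorem, based on a quadric cone and on the lines of a cubic surface. The proof also covers the two remaining pieces. Similar arguments determine the action of the anti-symplectic involution on every Lehn--Lehn--Sorger--van Straten eightfold.
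\end{abstract}

\maketitle

\section{Introduction}

Write $A^i(X)$ for the Chow group of codimension $i$ cycles, with rational coefficients, on a smooth complex projective variety $X$. According to the conjectures of Bloch and Beilinson, the action of an automorphism on $0$-cycles is governed by its action on holomorphic forms. When $X$ is hyperk\"ahler, the group of $0$-cycles is moreover expected to split, with one piece for each power of the symplectic form \cite{SV}, \cite{V16}.

This paper is about the hyperk\"ahler eightfold $Z=Z(Y)$ that Lehn, Lehn, Sorger and van Straten (LLSvS) attach to a smooth cubic fourfold $Y\subset\PP^5$ containing no plane \cite{LLSS}. Let $F$ be the Fano variety of lines on $Y$. Voisin's rational map $\psi\colon F\times F\dashrightarrow Z$ carries the Shen--Vial decomposition of $0$-cycles on $F$ to a decomposition
\[ A^8(Z)=A^8_{(0)}(Z)\oplus A^8_{(2)}(Z)\oplus\cdots\oplus A^8_{(8)}(Z) \]
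(Definition \ref{def:pieces} and Corollary \ref{cor:split}). The cubic $Y$ is called \emph{cyclic} if it has an equation
\[ f(x_0,\ldots,x_4)+x_5^3=0\ . \]
Multiplying $x_5$ by $\xi:=e^{2\pi i/3}$ then induces a non-symplectic automorphism $g$ of $Z$, of order $3$. Our main purpose is to give a simple proof of the following result.

\begin{theorem}\label{main}
Let $Z$ be the LLSvS eightfold of a smooth cyclic cubic fourfold containing no plane. Then $g_\ast$ is the identity on $A^8_{(j)}(Z)$ for $j\in\{0,6\}$, so that $g_\ast+g^2_\ast+g^3_\ast=3\ide$ on these pieces, and
\[ g_\ast+g^2_\ast+g^3_\ast=0\ \ \ \hbox{on}\ A^8_{(j)}(Z)\ \ \ \hbox{for}\ j\in\{2,4,8\}\ . \]
\end{theorem}

For $j=0,2,4$ this is the main theorem of Camere, Cattaneo and Laterveer \cite[Theorem 1.1]{CCL}, who left the cases $j=6,8$ open. Their proof relies on the finite-dimensionality of the motive of $F$, on Kimura's nilpotence theorem and on refined Chow--K\"unneth projectors. For $j=4$ it also calls on the Shioda--Katsura construction and on the Chow groups of a cubic eightfold.

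None of these tools is needed here. We import the formulas of Shen and Vial describing the decomposition of $A^4(F)$; these hold for every smooth cubic fourfold. We then make two observations. First, the class $[l]+[gl]+[g^2l]\in A^4(F)$ does not depend on the line $l$, because such an orbit is cut out by a ruling of a quadric cone. Second, let $a_l$ be the component of $[l]$ in $A^4_{(2)}(F)$. Then a quadratic form vanishing on all the $a_l$ is zero, as one sees from the five transversals to two skew lines on a cubic surface. Together, these facts force the exterior product of the two eigenspaces of $g$ in $A^4_{(2)}(F)\otimes\C$ to vanish, and the theorem follows for all $j$ at once.

Cubic surfaces also give the action of the anti-symplectic involution $\iota$ of $Z$.

\begin{theorem}\label{main2}
Let $Z$ be the LLSvS eightfold of any smooth cubic fourfold containing no plane. Then
\[ \iota_\ast=(-1)^{k}\ide\ \ \ \hbox{on}\ A^8_{(2k)}(Z)\ \ \ \hbox{for}\ 0\le k\le 4\ . \]
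\end{theorem}

For cubics that are both cyclic and Pfaffian, this is \cite[Theorem 1.2]{CCL}. Laterveer \cite{Lat21} later computed the action of $\iota$ when $Z$ is birational to a Hilbert scheme of points on a K3 surface. Other work on $0$-cycles of LLSvS eightfolds can be found in \cite{FLV}, \cite{LV} and \cite{Vial}.

The two theorems have the following consequence, which extends the examples of constant cycle subvarieties given in \cite[Section 5.1]{CCL}.

\begin{corollary}\label{cor:fix}
Let $Z=Z(Y)$ be an LLSvS eightfold. All fixed points of $\iota$ have the same class in $A^8(Z)$. If $Y$ is cyclic, the fixed points of $g$ have this class as well.
\end{corollary}

The proof of Theorem \ref{main} is in Subsection \ref{ss:g} and depends only on Section \ref{s:prelim}. Section \ref{s:dec} shows that the sum of the pieces is direct, and prepares for Theorem \ref{main2} and Corollary \ref{cor:fix}.

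\begin{convention}
Varieties are defined over $\C$ and Chow groups have $\QQ$-coefficients. We write $u\times v$ for the exterior product of cycles and $u^{\times k}$ for the product of $k$ copies of $u$, with $u^{\times0}=1\in A_0(\mathrm{pt})$. A rational map acts on $0$-cycles through the closure of its graph. For a line $l\subset Y$, the symbol $[l]$ denotes the class of the corresponding point in $A^4(F)$, while $l$ denotes the curve class. The hyperplane class of $Y$, or of a linear section of $Y$, is $h$.

We often use that the group of $0$-cycles of a smooth projective variety is generated by the points of any dense open subset.
\end{convention}

\section{Preliminaries}\label{s:prelim}

From now on $Y\subset\PP^5$ is a smooth cubic fourfold containing no plane.

\subsection{The Fourier decomposition}

Shen and Vial \cite[Theorems 2 and 4]{SV} construct a decomposition
\[ A^4(F)=A^4_{(0)}(F)\oplus A^4_{(2)}(F)\oplus A^4_{(4)}(F)\ ,\qquad A^4_{(0)}(F)=\QQ\, o\ , \]
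where $o$ is the class of a point (Voisin's canonical class \cite{V08}). We write accordingly
\[ [l]=o+a_l+b_l\ . \]
The $a_l$ span $A^4_{(2)}(F)$ and the $b_l$ span $A^4_{(4)}(F)$.

\begin{theorem}[Shen--Vial \cite{SV}]\label{sv}\leavevmode

\noindent
(i) There are correspondences $\pi$ from $F$ to $F$, and $\mu$ from $F\times F$ to $F$, such that
\[ a_l=\pi_\ast[l]\ ,\qquad b_l=\mu_\ast(a_l\times a_l)\ \ \ \hbox{for all}\ l\in F\ . \]
The cycles $o$, $\pi$ and $\mu$ are invariant under the linear automorphisms of $Y$.

\noindent
(ii) There is a linear map $a\colon A_1(Y)\to A^4(F)$ such that $a(h^3)=0$ and $a(l)=a_l$ for all $l\in F$.
\end{theorem}

\begin{proof}
We explain how to read this off from \cite{SV}. Let $P\subset F\times Y$ be the universal line. The decomposition is defined by a cycle $L\in A^2(F\times F)$, which is the sum of $-{}^tP\circ P$ and a polynomial in the Chern classes of the two tautological bundles \cite[Equation (107) and Lemma 17.2]{SV}. In particular $L$ is invariant under linear automorphisms of $Y$. Let $\lambda\in A^2(F)$ be its restriction to the diagonal. Restricted to $\{l\}\times F$, the quadratic equation for $L$ of \cite[Theorem 1]{SV} reads
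\[ [l]=\tfrac1{575}\,\lambda^2+\tfrac1{25}\,\lambda\cdot L_\ast[l]+\tfrac12\,(L_\ast[l])^2\ . \]
By \cite[Theorem 4]{SV}, the three terms are $o$, $a_l$ and $b_l$. The relations accompanying \cite[Theorem 2]{SV} say that $L_\ast o=0$ and $L_\ast a_l=L_\ast[l]$. So (i) holds with $\pi:=\frac1{25}\,p_2^\ast\lambda\cdot L$ and $\mu:=\frac12\,p_{13}^\ast L\cdot p_{23}^\ast L$.

Finally, $3P_\ast o=h^3$ by \cite[Lemma A.3]{SV}. Hence $L_\ast[l]=L_\ast([l]-o)=P^\ast(\frac13h^3-l)$, and (ii) holds with $a(\gamma):=\frac1{25}\,\lambda\cdot P^\ast\bigl(\frac{\deg\gamma}{3}h^3-\gamma\bigr)$.
\end{proof}

The diagonal embedding $F\to F^k$, followed by $\pi\times\cdots\times\pi$, induces a linear map
\begin{equation}\label{theta}
\theta_k\colon A^4(F)\to A_0(F^k)\ ,\qquad [l]\mapsto a_l^{\times k}\qquad(k\ge1)\ .
\end{equation}
Since $o$ is the class of a point and $\pi_\ast o=0$, we have $\theta_k(o)=0$. The idea of studying $0$-cycles on $F$ through the diagonal embeddings is taken from Vial \cite{Vial}.

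\subsection{Cubic surfaces}\label{ss:surf}

Let $U\subset F\times F$ be the dense open set of pairs of skew lines $(l,l')$ for which the cubic surface $S=Y\cap\langle l,l'\rangle$ is smooth. We recall some classical facts \cite[Chapter 9]{Dol}. The surface $S$ is a blow-up of $\PP^2$ in six points. Let $e_1,\ldots,e_6$ be the exceptional curves and $t$ the pullback of the class of a line, so that $h=3t-\sum_i e_i$ in $\Pic(S)$. The $27$ lines of $S$ have classes
\begin{equation}\label{lines}
e_i\ ,\qquad e_i'=h-t+e_i\ ,\qquad m_{ij}=t-e_i-e_j\quad(i<j)\ .
\end{equation}
The Weyl group is transitive on ordered pairs of skew lines, so we can and do choose the blow-up in such a way that $(l,l')=(e_1,e_1')$. Pushing forward to $Y$ and applying Theorem \ref{sv}(ii), we get a homomorphism $a\colon\Pic(S)\to A^4(F)$ with $a(h)=0$.

\subsection{LLSvS eightfolds and Voisin's map}

A net of twisted cubics on a smooth cubic surface $S\subset Y$ determines a point of $Z$ \cite{LLSS}. Voisin's map $\psi\colon F\times F\dashrightarrow Z$ sends $(l,l')\in U$ to the net
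\begin{equation}\label{psi}
|h+l-l'|=|t|
\end{equation}
on $S$. It is dominant of degree $6$ \cite[Proposition 4.8]{V16}.

The involution $\iota$ replaces a twisted cubic by its residual curve in a quadric section, that is, it sends $|t|$ to $|2h-t|=|h+l'-l|$ (cf.\ \cite[Remark 3.8]{LLMS}). If $Y$ is cyclic, the automorphism $x_5\mapsto\xi x_5$ acts on lines and on nets of twisted cubics. We write $g$ for the induced automorphisms of $Z$, of $F$ and (diagonally) of $F^k$. With $\tau$ denoting the exchange of the factors of $F\times F$, formula \eqref{psi} gives
\begin{equation}\label{equiv}
g\circ\psi=\psi\circ g\ ,\qquad \iota\circ\psi=\psi\circ\tau\ .
\end{equation}

\begin{definition}\label{def:pieces}
For $0\le k\le4$, set
\[ A^8_{(2k)}(F\times F):=\sum_{r+s=k}A^4_{(2r)}(F)\times A^4_{(2s)}(F)\ ,\qquad A^8_{(2k)}(Z):=\psi_\ast A^8_{(2k)}(F\times F)\ , \]
where a product of subspaces means the span of the exterior products.
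\end{definition}

These are the groups appearing in the theorems of \cite{CCL}, where they are also described as images of projectors \cite[Corollary 3.4]{CCL}. We have no use for the projectors.

\section{Decomposition of $A^8(Z)$}\label{s:dec}

Here we compute the kernel of $\psi_\ast$. A reader interested only in Theorem \ref{main} can go directly to Subsection \ref{ss:g}.

For $0\le k\le4$, consider the linear map
\[ D_k\colon A^8(F\times F)\to A_0(F^k)\ ,\qquad [l]\times[l']\mapsto(a_l-a_{l'})^{\times k}\ . \]
Like $\theta_k$, it is induced by a diagonal embedding followed by a product of correspondences. We use two more standard facts about $F$.
\begin{itemize}
\item[(a)] The $27$ lines of a smooth cubic surface in $Y$ add up to $27\,o$ in $A^4(F)$. Indeed, their sum is the square of the second Chern class of the tautological bundle, which is a multiple of $o$ \cite[Lemma 3.2]{V08}.
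\item[(b)] Let $\varphi\colon F\dashrightarrow F$ be Voisin's self-map, sending a general line $l$ to the residual line in the plane tangent to $Y$ along $l$. Then $\varphi_\ast$ acts on $A^4_{(2r)}(F)$ as $(-2)^r$ \cite[Theorem 21.9 and Proposition 21.10]{SV}. In particular, $a_{\varphi(l)}=-2a_l$ for general $l$.
\end{itemize}

\begin{lemma}\label{moments}
Let $(l,l')\in U$. In the notation of Subsection \ref{ss:surf}, put $a_i:=a(e_i)$ and $\alpha:=a(t)=a_l-a_{l'}$. Then
\[ \sum_{i=1}^6a_i^{\times r}=c_r\,\alpha^{\times r}\ \ \ \hbox{in}\ A_0(F^r)\ ,\qquad\hbox{where}\ (c_0,\ldots,c_4)=(6,3,1,0,0)\ . \]
\end{lemma}

\begin{proof}
The case $r=0$ is trivial, and the case $r=1$ is the equality $a(h)=0$.

For $r=2$, put $p:=\sum_i a_i^{\times2}$. Apply $\theta_2$ to (a), and expand using \eqref{lines} and $\sum_i a_i=3\alpha$:
\[ 0=\sum_ia_i^{\times2}+\sum_i(a_i-\alpha)^{\times2}+\sum_{i<j}(\alpha-a_i-a_j)^{\times2}=p+p+(4p-6\alpha^{\times2})\ . \]

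For $r\ge3$ we follow an argument of Vial \cite[Introduction]{Vial}. By (b) we have $\theta_r\circ\varphi_\ast=(-2)^r\theta_r$, while $\varphi_\ast-(-2)^r\ide$ is invertible on $A^4(F)$. So $\theta_r=0$, and each $a_i^{\times r}$ vanishes.
\end{proof}

\begin{proposition}\label{kernel}
In $A^8(F\times F)$ one has $\ker\psi_\ast=\bigcap_{k=0}^4\ker D_k$. Moreover, $D_k$ vanishes on $A^8_{(2j)}(F\times F)$ for $j\ne k$.
\end{proposition}

\begin{proof}
Let $(l,l')\in U$. By \eqref{lines} and \eqref{psi}, the six pairs $(e_i,e_i')$ all have image $\psi(l,l')$. By Theorem \ref{sv},
\[ [e_i]\times[e_i']=\Bigl(o+a_i+\mu_\ast(a_i^{\times2})\Bigr)\times\Bigl(o+(a_i-\alpha)+\mu_\ast\bigl((a_i-\alpha)^{\times2}\bigr)\Bigr)\ . \]
Expand the right-hand side. Each term is the image of some $a_i^{\times r}\times\alpha^{\times s}$, with $r+s\le4$, under a correspondence built from $o$, $\mu$, a sign and a permutation of factors. Summing over $i$ and applying Lemma \ref{moments}, we find correspondences $\Gamma_k$ from $F^k$ to $F\times F$, independent of $(l,l')$, with
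\[ \sum_{i=1}^6[e_i]\times[e_i']=\sum_{k=0}^4(\Gamma_k)_\ast(\alpha^{\times k})\ . \]
Therefore $6\psi_\ast=\sum_k\psi_\ast(\Gamma_k)_\ast D_k$ on the points of $U$, and so on all of $A^8(F\times F)$. This gives one inclusion.

Since $\psi$ has degree $6$, the pairs $(e_i,e_i')$ make up the whole fibre when $(l,l')$ is general. Each of them is sent to $\alpha^{\times k}$ by $D_k$. Hence
\begin{equation}\label{descent}
D_k\,\psi^\ast\psi_\ast=6D_k\ ,
\end{equation}
which gives the other inclusion.

Finally, (b) shows that $D_k\circ(\varphi\times\varphi)_\ast=(-2)^kD_k$, and that $(\varphi\times\varphi)_\ast$ acts on $A^8_{(2j)}(F\times F)$ as $(-2)^j$. The last assertion follows.
\end{proof}

\begin{corollary}[cf.\ \cite{CCL}, \cite{Vial}]\label{cor:split}
One has $A^8(Z)=\bigoplus_{k=0}^4A^8_{(2k)}(Z)$.
\end{corollary}

\begin{proof}
The pieces span $A^8(Z)$ because $\psi$ is dominant. Suppose that $\sum_k\psi_\ast w_k=0$ with $w_k\in A^8_{(2k)}(F\times F)$. By Proposition \ref{kernel}, $D_kw_k=D_k(\sum_jw_j)=0$. So $w_k$ is killed by every $D_j$, and $\psi_\ast w_k=0$.
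\end{proof}

\section{Proofs of main results}

\subsection{The automorphism of order $3$}\label{ss:g}

We need two lemmas. The statement of the first is due to Laterveer \cite[Theorem 3.1]{Lat18}, who derived it from finite-dimensionality. We give a direct proof.

\begin{lemma}\label{orbit}
If $Y$ is cyclic, then $[l]+[gl]+[g^2l]=3\,o$ in $A^4(F)$ for every $l\in F$.
\end{lemma}

\begin{proof}
Let $x$ be a point of the smooth cubic threefold $X=Y\cap\{x_5=0\}$. Choose the coordinates $x_0,\ldots,x_4$ so that $x=(1:0:\cdots:0)$ and
\[ f=x_0^2x_4+x_0f_2(x_1,\ldots,x_4)+f_3(x_1,\ldots,x_4)\ . \]
The scheme of lines of $Y$ through $x$ is
\[ C_x=\bigl\{f_2(x_1,x_2,x_3,0)=0\ ,\ \ f_3(x_1,x_2,x_3,0)+x_5^3=0\bigr\}\ \subset\ \PP^3\ , \]
where $\PP^3$ has coordinates $x_1,x_2,x_3,x_5$. The form $f_2(x_1,x_2,x_3,0)$ is the second fundamental form of $X$ at $x$. The Gauss map of $X$ is finite, hence generically immersive, so this form has rank $3$ for $x$ in a dense open set $X^\circ\subset X$.

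Let $x\in X^\circ$. The first equation defines an irreducible quadric cone, whose vertex $(0:0:0:1)$ does not satisfy the second. So $C_x$ is a complete intersection curve, and its class in $A_1(F)$ is $P^\ast[x]$, where $P$ is the universal line. This class is independent of $x$, because $Y$ is rationally connected.

Now let $l\in C_x$. Along the ruling of the cone through $l$ only the coordinate $x_5$ varies, so this ruling meets the cubic in the cycle $l+gl+g^2l$. The tangent plane to the cone at $l$ cuts the cone in twice the ruling. As the Pl\"ucker class $H\in A^1(F)$ restricts to the hyperplane class of $C_x\subset\PP^3$, we get
\[ 2\bigl([l]+[gl]+[g^2l]\bigr)=H\cdot P^\ast[x]\ \ \ \hbox{in}\ A^4(F)\ . \]
Thus $[l]+[gl]+[g^2l]$ takes a constant value $c$ on the open set of lines $l\not\subset X$ that meet $X^\circ$. This open set is not empty: the lines of $X$ form a surface, so only finitely many of them lie on a general curve $C_x$. It follows that $(\ide+g_\ast+g_\ast^2)(z)=\deg(z)\,c$ for all $z\in A^4(F)$. Taking $z=o$ gives $c=3\,o$.
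\end{proof}

The second lemma does not require $Y$ to be cyclic. Its proof uses two classical relations, given by triangles and by the transversals to two skew lines. Both are familiar in the study of cycles on cubics \cite{Shen}, \cite[Section 20]{SV}.

\begin{lemma}\label{polar}
Let $B$ be a symmetric bilinear map on $A^4_{(2)}(F)$, with values in a $\QQ$-vector space. If $B(a_l,a_l)=0$ for every $l\in F$, then $B=0$.
\end{lemma}

\begin{proof}
Let $(l,l')=(e_1,e_1')\in U$. By \eqref{lines}, the following relations hold in $\Pic(S)$:
\[ l+m_{1j}+e_j'=h\quad(2\le j\le6)\ ,\qquad\qquad 2l+2l'+\sum_{j=2}^6m_{1j}=3h\ . \]
The first gives $a_l+a_{m_{1j}}=-a_{e_j'}$. So $a_l$, $a_{m_{1j}}$ and their sum are all isotropic, whence $B(a_l,a_{m_{1j}})=0$. The second gives $2a_{l'}=-2a_l-\sum_j a_{m_{1j}}$, whence $B(a_l,a_{l'})=0$.

For general $l$, this holds for all $l'$ in a dense open subset of $F$, so $B(a_l,-)=0$. The $a_l$ with $l$ general span $A^4_{(2)}(F)$, so $B=0$.
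\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $A:=A^4_{(2)}(F)$. We apply the maps $\theta_1$ and $\theta_2$ of \eqref{theta} to Lemma \ref{orbit}. Since $a_{gl}=g_\ast a_l$, we get
\[ \sum_{i=0}^2g^i_\ast a_l=0\ \ \ \hbox{in}\ A^4(F)\ ,\qquad\sum_{i=0}^2g^i_\ast(a_l\times a_l)=0\ \ \ \hbox{in}\ A^8(F\times F) \]
for all $l\in F$. The first equality shows that $A\otimes\C=V\oplus V'$, where $g_\ast$ acts as $\xi$ on $V$ and as $\xi^{-1}$ on $V'$. The second equality and Lemma \ref{polar} show that
\[ B(u,v):=\sum_{i=0}^2g^i_\ast(u\times v+v\times u) \]
vanishes identically on $A$, and hence on $A\otimes\C$.

Take $u\in V$ and $v\in V'$. Then $B(u,v)=0$ means that $u\times v+v\times u=0$. Letting $g$ act on the first factor only, we also get $\xi\,u\times v+\xi^{-1}\,v\times u=0$. Therefore
\[ u\times v=v\times u=0\ . \]

Let $A^{\times k}\subset A_0(F^k)$ be the span of the $k$-fold exterior products of elements of $A$. A product with factors from both $V$ and $V'$ is zero, so
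\[ A^{\times k}\otimes\C=V^{\times k}+(V')^{\times k}\ , \]
and $g_\ast$ acts on these two spaces as $\xi^k$ and $\xi^{-k}$. Consequently, on $A^{\times k}$ we have
\begin{equation}\label{goal}
g_\ast=\ide\ \ \hbox{if}\ 3\mid k\ ,\qquad\qquad g_\ast+g_\ast^2+g_\ast^3=0\ \ \hbox{if}\ 3\nmid k\ .
\end{equation}

Finally, view $\rho_0:=o$, $\rho_1:=\Delta_F$ and $\rho_2:=\mu$ as correspondences $\rho_r$ from $F^r$ to $F$. By Theorem \ref{sv}(i) they commute with $g$, and $A^4_{(2r)}(F)\subset(\rho_r)_\ast A^{\times r}$. Hence
\[ A^8_{(2k)}(Z)\ \subset\ \sum_{r+s=k}\psi_\ast(\rho_r\times\rho_s)_\ast A^{\times k}\ . \]
By \eqref{equiv}, the map $\psi_\ast$ commutes with $g_\ast$ as well. So \eqref{goal} holds on $A^8_{(2k)}(Z)$, which is the theorem.
\end{proof}

\subsection{The involution}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $w\in A^8_{(2k)}(F\times F)$ and put $w':=\tau_\ast w-(-1)^kw$. The definition of $D_k$ gives $D_k\tau_\ast=(-1)^kD_k$, so $D_kw'=0$. As $w'$ lies in $A^8_{(2k)}(F\times F)$, Proposition \ref{kernel} shows that it is killed by the other $D_j$ too, and hence by $\psi_\ast$. By \eqref{equiv},
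\[ \iota_\ast\psi_\ast w=\psi_\ast\tau_\ast w=(-1)^k\psi_\ast w\ .\qedhere \]
\end{proof}

\section{A consequence: constant cycle subvarieties}

Put $o_Z:=\psi_\ast(o\times o)$. The proof below rests on the fact that the class of a point of $Z$ is determined by its component in $A^8_{(2)}(Z)$. Statements of this kind go back to Shen--Yin--Zhao \cite[Theorem 3.4]{SYZ} for the variety $F$, and to Marian--Zhao \cite{MZ} for moduli spaces of stable objects.

\begin{proof}[Proof of Corollary \ref{cor:fix}]
Put $d_k:=\frac16D_k\psi^\ast$, so that $d_k\psi_\ast=D_k$ by \eqref{descent}. By Proposition \ref{kernel}, the maps $d_0,\ldots,d_4$ are jointly injective on $A^8(Z)$, and $d_k$ vanishes on $A^8_{(2j)}(Z)$ for $j\ne k$. For $z\in\psi(U)$, the definition of $D_k$ gives
\[ d_k[z]=(d_1[z])^{\times k}\ . \]
Each side is obtained by applying a fixed correspondence to $[z]$, so the equality holds for every $z\in Z$.

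Suppose that $z$ is fixed by $\iota$ or by $g$. These automorphisms preserve the decomposition of Corollary \ref{cor:split}, so the component of $[z]$ in $A^8_{(2)}(Z)$ is invariant. It is then zero, by Theorem \ref{main2} or Theorem \ref{main} respectively. Thus $d_1[z]=0$, and $d_k[z]=0=d_k(o_Z)$ for $1\le k\le 4$. Since $d_0$ is the degree, we conclude that $[z]=o_Z$.
\end{proof}

\end{document}
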